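\documentclass[reqno,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\bh}{\boldsymbol{h}}

\title{Fluctuations of the free energy in generalized Sherrington--Kirkpatrick models and of the log likelihood ratio in spiked Wigner models beyond the phase transition}
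\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study generalized Sherrington--Kirkpatrick models on the low temperature side of their phase transition. For every bounded symmetric prior and every symmetric disorder with finite moments, we prove that the log partition function has bounded variance for all $\beta<1$, even when the transition occurs far below $1$. When the overlap does not vanish, no limit law is Gaussian. Under one-step replica symmetry breaking, the limit is the independent sum of a Gaussian and the logarithm of a positive stable variable, with explicit parameters. We verify this hypothesis for sparse priors on a wide range of temperatures. The same results hold for the log likelihood ratio of spiked Wigner models with non-Gaussian noise, between the detection threshold and the spectral threshold.
\end{abstract}

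\section{Introduction}

A generalized Sherrington--Kirkpatrick (SK) model is specified by a prior $\nu_N$ on the sphere $\{\sigma\in\R^N:\|\sigma\|^2=N\}$ and by i.i.d.\ couplings $J_{ij}$. Its partition function at inverse temperature $\beta$ is
\begin{equation}\label{eq:Z}
Z_N(\beta)=\int\exp\Big(\frac{\beta}{\sqrt N}\sum_{i<j}J_{ij}\sigma_i\sigma_j\Big)\,\nu_N(\dd\sigma).
\end{equation}
A related object appears in the detection of a spike. One observes either the noise $J_{ij}$, $i<j$, with density $p$, or $J_{ij}+\sqrt{\omega/N}\sigma_i\sigma_j$ with $\sigma\sim\nu_N$. The likelihood ratio under the first hypothesis is
\begin{equation}\label{eq:L}
\caL_N(\omega)=\int\prod_{i<j}\frac{p(J_{ij}-\sqrt{\omega/N}\,\sigma_i\sigma_j)}{p(J_{ij})}\,\nu_N(\dd\sigma).
\end{equation}
The role of $\beta^2$ is played here by $\omega F_p$, where $F_p=\int (p')^2/p$.

At high temperature both logarithms have Gaussian fluctuations of order one. Aizenman, Lebowitz and Ruelle \cite{ALR} proved this for Ising spins, and Baik and Lee \cite{BL} for spherical spins. El Alaoui, Krzakala and Jordan \cite{EKJ} treated the likelihood ratio with Gaussian noise up to the reconstruction threshold. Choo, Han and Lee \cite{CHL} recently proved both central limit theorems for general priors and general disorder, under a second moment condition. They point out that the low temperature behavior is expected to be entirely different.

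Beyond the transition, two priors are understood, and for both the transition is continuous and occurs at $\beta=1$. For the spherical prior, $\log Z_N$ has Tracy--Widom fluctuations of order $N^{1/3}$ when $\beta>1$ \cite{BL}. For Ising spins and Gaussian couplings, the variance is $\frac16\log N+O(1)$ at $\beta=1$ \cite{DH}. For $\beta>1$, polynomial bounds on it were proved in \cite{AL}, and the order $N^{1/3}$ and the existence of a limit law in \cite{OAI}.

For many other priors the transition is discontinuous and occurs at some $\beta_c<1$. For example, $\beta_c^2\approx4\delta\log(1/\delta)$ if only a small fraction $\delta$ of the spins is nonzero \cite{BMVVX,LM}. In the detection problem, $\beta_c^2<\omega F_p<1$ is the regime in which detection is possible but spectral methods fail. Here the free energy is strictly smaller than the annealed one, and the second moment method does not apply. We know of no earlier result on even the order of the fluctuations in this regime. We show that they remain of order one, and that they form a class different from the high temperature, spherical and Ising ones.

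\subsection{Main results}

Throughout, the $J_{ij}$ have a fixed symmetric law with variance $1$ and finite moments of all orders, and $w_4=\E J_{12}^4$. Whenever we consider $\caL_N$, we assume as in \cite{CHL} that $p$ is smooth and positive and that each $p^{(s)}/p$ is polynomially bounded. A prior is \emph{bounded and symmetric} if it is invariant under permutations and sign changes of the coordinates, and $\max_i|\sigma_i|\le K$ on its support with $K$ independent of $N$. We write $\la\cdot\ra$ for the Gibbs average, $\sigma^1,\sigma^2,\dots$ for independent samples from it, and $R_{ll'}=R(\sigma^l,\sigma^{l'})=\sigma^l\cdot\sigma^{l'}/N$.

\begin{thm}\label{thm:1}
Let the prior be bounded and symmetric. For every $\beta\in(0,1)$,
\[
\sup_N\Var\big(\log Z_N(\beta)\big)<\infty .
\]
If in addition $\liminf_N\E\la R_{12}^2\ra>0$, then every limit point in law $X$ of $\log Z_N-\E\log Z_N$ satisfies $\E e^X=\infty$. In particular, $X$ is not Gaussian. Both statements hold for $\log\caL_N(\omega)$ whenever $0<\omega F_p<1$.
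\end{thm}

No relation between $\beta$ and the critical temperature of the prior is assumed. The range $\beta<1$ cannot be enlarged for the whole class of priors, by \cite{DH}.

We next describe the limit law. For $m\in(0,1)$, let $S_m$ be the positive stable variable with $\E e^{-zS_m}=e^{-z^m}$, and let
\[
\Xi_m=\log S_m-\E\log S_m,\qquad\text{so that}\quad \Var\Xi_m=\frac{\pi^2}{6}\Big(\frac1{m^2}-1\Big).
\]
For $m,q\in(0,1)$ put
\begin{equation}\label{eq:mu}
\chi_0=1-q,\qquad\chi_1=1-q+mq,\qquad\mu_k=\frac{\chi_1^k-(1-m)\chi_0^k}{m}.
\end{equation}
Note that $\mu_2=1-(1-m)q^2$. The \emph{$\delta$-sparse prior} is the uniform measure on the vectors with $k=\lfloor\delta N\rfloor$ nonzero coordinates, each equal to $\pm\sqrt{N/k}$. For this prior let $f(\beta)=\lim N^{-1}\E\log Z_N(\beta)$ and $\beta_c=\sup\{\beta:f(\beta)=\beta^2/4\}$. Then $\beta_c=(2+o(1))\sqrt{\delta\log(1/\delta)}$ as $\delta\to0$.

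\begin{thm}\label{thm:2}
There is $\delta_0>0$ such that the following holds for the $\delta$-sparse prior with $\delta\le\delta_0$. For every $\beta\in(\beta_c,\delta^{12/25}]$ there are $m,q\in(0,1)$, depending only on $\delta$ and $\beta$, such that
\[
\log Z_N(\beta)-\E\log Z_N(\beta)\ \Rightarrow\ \caN(0,V_F)+\Xi_m ,
\]
where the two summands are independent and
\[
V_F=\sum_{k\ge3}\frac{\beta^{2k}\mu_k^2}{2k}+\frac{\beta^4\mu_2^2(w_4-1)}8 .
\]
The variances converge as well.
\end{thm}

\begin{thm}\label{thm:3}
In the setting of Theorem \ref{thm:2}, let $\omega F_p=\beta^2$. Then, with the same $m$ and $q$,
\[
\log\caL_N(\omega)-\E\log\caL_N(\omega)\ \Rightarrow\ \caN(0,V_L)+\Xi_m ,
\]
where the two summands are independent and
\[
V_L=\sum_{k\ge3}\frac{\beta^{2k}\mu_k^2}{2k}+\frac{\omega^2}8\Var\Big(\frac{p''}{p}(J_{12})-(1-m)q^2\Big(\frac{p'}{p}(J_{12})\Big)^2\Big).
\]
The variances converge as well.
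\end{thm}

The parameters $m,q$ are those of a minimizer of the Parisi functional; see Section \ref{sec:sparse}. Uniformly in the stated range, $m=(1+o(1))\beta_c/\beta$ and $q=1-o(1)$ as $\delta\to0$. Since $\delta^{12/25}/\beta_c\to\infty$, arbitrarily small stable indices occur. If one formally sets $m=1$, then $\mu_k=1$ and $\Xi_m=0$, and $V_F,V_L$ become the off-diagonal high temperature variances of \cite{CHL}. Thus the disorder enters through a few constants, as at high temperature. The prior, however, now changes the law itself.

The limit law is proved for any bounded symmetric prior under a one-step replica symmetry breaking (1RSB) hypothesis, which we verify only for sparse priors. We do not identify the law in phases with more levels of symmetry breaking, where only Theorem \ref{thm:1} applies. Nor do we determine the centering $\E\log Z_N$ up to $O(1)$.

\subsection{Main contributions}

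The expansions in \cite{ALR,CHL} control $Z_N$ in $L^2$, which is impossible beyond $\beta_c$. We expand $\log Z_N$ instead, by the Hoeffding decomposition over subgraphs of the complete graph. The central result, Proposition \ref{prop:main}, says that almost all of the variance is carried by graphs with either $O(1)$ edges or at least $\eta N$ edges. The small graphs are the cycles of \cite{ALR}, with the renormalized weights $\mu_k$, and they give the Gaussian. The large graphs give $\Xi_m$.

Three steps lead to this picture.
\begin{enumerate}
\item The quadratic coupling of Guerra and Toninelli \cite{GT}, restricted to small overlaps, works for all $\beta<1$. It shows that small but macroscopic overlaps are exponentially unlikely.
\item A Cauchy--Schwarz inequality along the noise semigroup turns this overlap gap into disorder chaos at noise level $1/N$. This yields the variance bound and a Poincar\'e inequality with constant $O(1/N)$ for the large graphs.
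\item We apply that inequality to a smoothed version of $b^{-1}\log\sum_\alpha Z_\alpha^b$, where $Z_\alpha$ are the partition functions of the pure states. Its gradient becomes small as $b\downarrow m$, and its difference from $\log Z_N$ is a function of the Gibbs weights.
\end{enumerate}

The link between chaos and variance is due to Chatterjee \cite{Cha}, whose bound for Ising spins was $O(N/\log N)$; see \cite{CL} for non-Gaussian disorder. Overlap gaps in spin glasses were studied in \cite{CGPR}, and a related use of Cauchy--Schwarz along a reversible chain appears in \cite{HS}. The closest earlier results on low temperature fluctuations of order one concern other models: the random energy model \cite{BKL}, the spherical pure $p$-spin model at very low temperature \cite{Sub}, and random regular NAE-SAT \cite{NSS}. They rest on moment computations for the states, which we do not use. A 1RSB phase for a closely related sparse model was predicted in \cite{EKPZ}.

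\subsection{Organization of the paper}

Section \ref{sec:general} states general results that cover \eqref{eq:Z} and \eqref{eq:L} together. Section \ref{sec:proof} derives the theorems from the main propositions. Section \ref{sec:chaos} proves Proposition \ref{prop:main}, and Section \ref{sec:graphs} computes the contribution of small graphs. Section \ref{sec:sparse} treats the sparse prior. Section \ref{sec:tech} contains the remaining technical proofs.

\section{General results}\label{sec:general}

Fix a bounded symmetric prior $\nu=\nu_N$. For an edge $e=\{i,j\}$ of the complete graph, write $\sigma_e=\sigma_i\sigma_j$. We consider
\[
H(\sigma)=\sum_eh_e(\sigma_e),\qquad Z=\int e^{H(\sigma)}\nu(\dd\sigma),\qquad X_N=\log Z-\E\log Z .
\]

\begin{defn}[Disorder]\label{def:disorder}
The functions $h_e:[-K^2,K^2]\to\R$ have the form
\[
h_e(x)=N^{-1/2}A_ex+N^{-1}B_ex^2+r_e(x),
\]
where the triples $(A_e,B_e,r_e)$ are i.i.d., with a law that may depend on $N$, and satisfy the following.
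\begin{itemize}
\item The law is invariant under the reflection $(A,B,r(\cdot))\mapsto(-A,B,r(-\,\cdot))$.
\item We have $|A_e|\le M_e$, $|B_e|\le M_e^2$ and $\|r_e\|_\infty\le M_e^3N^{-3/2}$, where $M_e\le CN^{1/10}$ and each moment of $M_e$ is bounded in $N$.
\item We have $\|\E r_e\|_\infty\le CN^{-2}$ and $\E A_e^2=\beta^2+O(N^{-1})$ with $\beta>0$. The pair $(A_e,B_e)$ converges in law to a pair $(A,B)$.
\end{itemize}
\end{defn}

The \emph{Gaussian model} at inverse temperature $\beta$ is \eqref{eq:Z} with standard Gaussian couplings. We mark its quantities by a superscript $G$. Gaussian integration by parts gives
\begin{equation}\label{eq:annealed}
\partial_\beta\,\E\log Z^G(\beta)\le\beta N/2 .
\end{equation}

\begin{thm}\label{thm:tight}
If $\beta<1$, then $\sup_N\E X_N^2<\infty$. If also $\liminf\E\la R_{12}^2\ra>0$, then every limit point in law $X$ of $X_N$ satisfies $\E e^X=\infty$.
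\end{thm}

The hypothesis for the limit law concerns only the Gaussian model, and only the exponential scale.

\begin{assump}[1RSB]\label{ass:1rsb}
There are $m,q\in(0,1)$ such that:
\begin{itemize}
\item[(a)] for every $\epsilon>0$,
\[
\limsup_N N^{-1}\E\log\big\la\one\big(\operatorname{dist}(R_{12},\{0,\pm q\})\ge\epsilon\big)\big\ra^G<0;
\]
\item[(b)] $N^{-1}\E\log Z^G(\beta')$ converges to a limit $f(\beta')$ for $\beta'$ near $\beta$, and $f$ is differentiable at $\beta$ with $f'(\beta)=\frac\beta2\big(1-(1-m)q^2\big)$.
\end{itemize}
\end{assump}

\begin{thm}\label{thm:law}
If $\beta<1$ and Assumption \ref{ass:1rsb} holds, then $X_N$ converges in the Wasserstein distance $W_2$ to the independent sum $\caN(0,V)+\Xi_m$, where
\[
V=\sum_{k\ge3}\frac{\beta^{2k}\mu_k^2}{2k}+\frac12\Var\Big(B+\frac{\mu_2}2A^2\Big).
\]
\end{thm}

\begin{prop}\label{prop:sparse}
For the $\delta$-sparse prior with $\delta$ small enough, Assumption \ref{ass:1rsb} holds for all $\beta\in(\beta_c,\delta^{12/25}]$. As $\delta\to0$, we have $\beta_c^2=(4+o(1))\delta\log(1/\delta)$, $m=(1+o(1))\beta_c/\beta$ and $q=1-o(1)$.
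\end{prop}

\begin{rem}[Normalized i.i.d.\ priors]
In \cite{CHL} the prior is the law of $\sqrt Nx/\|x\|$ with i.i.d.\ symmetric $x_i$. Theorem \ref{thm:1} for $Z_N$ covers this prior whenever $x_i$ is bounded and has no atom at $0$. Indeed, the event $\|x\|^2\le\epsilon N$ then has probability at most $e^{-C_\epsilon N}$, with $C_\epsilon\to\infty$ as $\epsilon\to0$. On its complement the prior is bounded and symmetric. Removing the event changes $\log Z_N$ by at most $\log(1+2e^{-C_\epsilon N+\beta\sqrt N\|J\|})$. For small $\epsilon$ this tends to $0$ in $L^2$, because $\|J\|\le3\sqrt N$ with overwhelming probability.
\end{rem}

\section{Proof of main results}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:1}--\ref{thm:3}]
For $Z_N$ take $h_e(x)=\beta J_ex/\sqrt N$. For $\caL_N$ take $h_e(x)=\log p(J_e-\sqrt{\omega/N}x)-\log p(J_e)$, so that
\[
A_e=-\sqrt\omega\,\frac{p'}p(J_e),\qquad B_e=\frac\omega2\Big(\frac{p''}p-\Big(\frac{p'}p\Big)^2\Big)(J_e),\qquad\beta^2=\omega F_p .
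\]
The derivatives of $\log p$ are polynomially bounded and the third one is odd. By Taylor's theorem, Definition \ref{def:disorder} holds with $M_e=C(1+|J_e|)^r$ for some $r\ge1$, once each $J_e$ is conditioned on $|J_e|\le N^{1/(10r)}$.

The conditioned and original arrays can be coupled to agree outside an event of probability $O(N^{-D})$, for every $D$. The two log partition functions have polynomially bounded fourth moments, so they differ by $o(1)$ in $L^2$. The theorems now follow from Theorems \ref{thm:tight} and \ref{thm:law} and Proposition \ref{prop:sparse}.
\end{proof}

\subsection{The main propositions}

Call a functional $Y=Y(H)$ of the Hamiltonian \emph{regular} if, uniformly in $N$ and $H$:
\begin{itemize}
\item its $k$-th derivative in bounded directions $\xi_1,\dots,\xi_k$ is at most $C_k\prod_j\|\xi_j\|_\infty$, for every $k\ge1$;
\item its first derivative in the direction $\xi$ is $\la\psi(\sigma)\xi(\sigma)\ra$, where $\psi$ may depend on $H$ and $|\psi|\le C$.
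\end{itemize}
The functional $\log Z$ is regular with $\psi=1$, since its derivatives are Gibbs cumulants. So is $\la\phi\ra$, for any bounded function $\phi$ of finitely many replicas.

Let $\E_e$ denote integration over $h_e$. The Hoeffding decomposition is the orthogonal sum $Y=\sum_\gamma Y_\gamma$ over sets of edges $\gamma$, where
\[
Y_\gamma=\prod_{e\in\gamma}(1-\E_e)\,\E[Y\mid h_e,\ e\in\gamma].
\]
Put $a_k(Y)=\sum_{|\gamma|=k}\E Y_\gamma^2$ and $\Pi_LY=\sum_{1\le|\gamma|\le L}Y_\gamma$.

\begin{prop}\label{prop:main}
Let $\beta<1$. There is $\eta>0$ such that every regular $Y$ satisfies, with a constant $C_Y$ independent of $N$ and $L\ge1$,
\begin{align}
\Var Y&\le C_Y,\label{eq:m1}\\
\sum_{L<k\le\eta N}a_k(Y)&\le C_YL^{-1/2},\label{eq:m2}\\
\sum_{k>\eta N}a_k(Y)&\le\eta^{-1}\,\E\big\la\psi(\sigma^1)\psi(\sigma^2)R_{12}^2\big\ra+C_Y/N.\label{eq:m3}
\end{align}
\end{prop}

It matters that $\eta$ does not depend on $Y$.

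Let $(u_\alpha)$ be a Poisson process on $(0,\infty)$ with intensity proportional to $u^{-1-m}\dd u$, scaled so that $\sum u_\alpha=S_m$. The weights $w_\alpha=u_\alpha/S_m$ have the Poisson--Dirichlet law $\mathrm{PD}(m)$. Given $(w_\alpha)$, draw labels $\alpha_1,\alpha_2,\dots$ independently from it. Set $Q_{ll}=1$ and $Q_{ll'}=q\one(\alpha_l=\alpha_{l'})$ for $l\ne l'$.

\begin{lem}\label{lem:overlap}
Under Assumption \ref{ass:1rsb}, every limit point in law of $(R_{ll'})$ under $\E\la\cdot\ra$ has the form $(\epsilon_l\epsilon_{l'}Q_{ll'})$ for some random signs $\epsilon_l$.
\end{lem}

An \emph{overlap functional} is a limit, uniform in $N$ and $H$, of averages $\la\phi\ra$ with $\phi$ a polynomial in the $R_{ll'}^2$. These functionals form an algebra that is closed under composition with continuous functions. By Lemma \ref{lem:overlap}, each of them converges in law to the corresponding functional of $(w_\alpha)$.

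\begin{prop}\label{prop:small}
Suppose that Assumption \ref{ass:1rsb} holds, and fix $L\ge3$. Let $D_e=B_e+\mu_2A_e^2/2$ and
\[
C_L=\frac1N\sum_e(D_e-\E D_e)+\sum_{k=3}^L\frac{\mu_k}{N^{k/2}}\sum_{\gamma\text{ a $k$-cycle}}\ \prod_{e\in\gamma}A_e .
\]
Then $\|\Pi_L\log Z-C_L\|_2\to0$. Moreover, $\|\Pi_L\Theta\|_2\to0$ for every overlap functional $\Theta$.
\end{prop}

Finally, let $U(\sigma)=N^{-3/2}\sum_eA_e\sigma_e$. We have $|U|\le\|A\|/\sqrt N$, where $\|A\|$ is the operator norm of the matrix $(A_{ij})$. The right side is bounded in $L^2$, by the standard norm bound for Wigner matrices.

\begin{lem}\label{lem:ibp}
Let $\phi$ be a bounded function of $\sigma^1,\dots,\sigma^n$, and let $g,g',g''$ be bounded. Then
\begin{align*}
\E\big[g(X_N)\la U(\sigma^1)\phi\ra\big]&=\frac{\beta^2}2\E\Big[g(X_N)\Big\la\phi\Big(\sum_{l=1}^nR_{1l}^2-nR_{1,n+1}^2\Big)\Big\ra\Big]\\
&\quad+\frac{\beta^2}2\E\big[g'(X_N)\la\phi R_{1,n+1}^2\ra\big]+o(1).
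\end{align*}
Moreover, for fixed $|s|<1$, in probability,
\begin{equation}\label{eq:tilt}
N^{-1}\log\la e^{sNU}\ra-N^{-1}\big(\E\log Z^G((1+s)\beta)-\E\log Z^G(\beta)\big)\to0 .
\end{equation}
\end{lem}

Lemmas \ref{lem:overlap} and \ref{lem:ibp} are proved in Section \ref{sec:tech}.

\subsection{Proof of Theorem \ref{thm:tight}}

The variance bound is \eqref{eq:m1} for $Y=\log Z$.

For the second claim let $\Delta_N=1-2\beta^{-2}\la U\ra$. Pass to a further subsequence along which $(X_N,\Delta_N,\la R_{12}^2\ra)\Rightarrow(X,\Delta,\mathsf r)$. Jensen's inequality, \eqref{eq:tilt} and \eqref{eq:annealed} give
\[
s\la U\ra\le\beta^2\big((1+s)^2-1\big)/4+o(1)\quad\text{in probability, for }0<s<1 .
\]
Letting $s\downarrow0$ shows that $\Delta\ge0$. Lemma \ref{lem:ibp} with $n=1$ and $\phi=1$ gives
\[
\E[g(X)\Delta]=\E[(g-g')(X)\,\mathsf r].
\]
Taking $g=1$, we find $\E\Delta=\E\mathsf r>0$.

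Next take $g$ smooth with $g(x)=e^x$ for $x\le L$, $g$ constant on $[L+1,\infty)$, and $0\le g'\le g\le e^x$. We obtain
\[
\E[e^X\Delta;X\le L]\le\E[e^X;X\ge L].
\]
If $\E e^X$ were finite, letting $L\to\infty$ would give $\Delta=0$, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:law}}

Fix $b\in(m,1)$ and $\epsilon\in(0,1)$. Let $\varphi(w)=(w+\epsilon)^{b-1}$ and $\iota(\sigma,\tau)=R(\sigma,\tau)^2/q^2$. Define
\[
w(\sigma)=\la\iota(\sigma,\cdot)\ra,\qquad\caT=\la\varphi(w(\sigma))\ra,\qquad Y=\log Z+\frac1b\log\caT .
\]
Asymptotically, $w(\sigma)$ is the weight of the pure state containing $\sigma$. The variable $\caT$ is bounded above and below by positive constants. Hence $Y$ is regular, and differentiation gives
\[
\psi(\tau)=1+\frac1{b\caT}\Big(\varphi(w(\tau))-\caT+\big\la\varphi'(w(\sigma))\big(\iota(\sigma,\tau)-w(\sigma)\big)\big\ra_\sigma\Big).
\]
Both $\log\caT$ and $\la\psi(\sigma^1)\psi(\sigma^2)R_{12}^2\ra$ are overlap functionals. Their limits in law are $\log\caT_\epsilon$ and $q^2\sum w_\alpha^2\psi_\alpha^2$. Here, with $\tilde\varphi(w)=\varphi(w)+w\varphi'(w)$,
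\[
\caT_\epsilon=\sum_\alpha w_\alpha\varphi(w_\alpha),\qquad\psi_\alpha=1+\frac1{b\caT_\epsilon}\Big(\tilde\varphi(w_\alpha)-\sum_{\alpha'}w_{\alpha'}\tilde\varphi(w_{\alpha'})\Big).
\]
Proposition \ref{prop:small} gives $\|\Pi_LY-C_L\|_2\to0$. Together with \eqref{eq:m2} and \eqref{eq:m3}, this yields
\begin{equation}\label{eq:approx}
\limsup_N\Big\|X_N-C_L+\frac1b\big(\log\caT-\E\log\caT\big)\Big\|_2^2\le C_YL^{-1/2}+\eta^{-1}\E\sum_\alpha w_\alpha^2\psi_\alpha^2 .
\end{equation}

The moments of $C_L$ converge to those of $\caN(0,V_L')$, where $V_L'$ is $V$ with the series stopped at $k=L$. This is the moment computation of \cite{ALR}: the only terms that survive pair each cycle, and each edge variable $D_e-\E D_e$, with an identical copy.

The power $C_L^j$ has Hoeffding degree at most $jL$ and is bounded in $L^2$. By Proposition \ref{prop:small}, its covariance with any continuous function of $\caT$ tends to zero. Therefore $(C_L,\log\caT)$ converges in $W_2$ to the independent pair $(\caN(0,V_L'),\log\caT_\epsilon)$.

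We now let $L\to\infty$, then $\epsilon\downarrow0$, and finally $b\downarrow m$. The first limit removes the first term in \eqref{eq:approx}, and $V_L'\to V$.

For the second limit, note that $\caT_0=\sum w_\alpha^b$ is finite because $b>m$. Also $0\le\tilde\varphi(w)\le\varphi(w)\le w^{b-1}$, and $\tilde\varphi(w)\to bw^{b-1}$ as $\epsilon\downarrow0$. Hence $\sum w_\alpha|\psi_\alpha|\le1+2/b$, and $(w_\alpha\psi_\alpha)\to(w_\alpha^b/\caT_0)$ in $\ell^1$. The points $u_\alpha^b$ form a Poisson process of the same type with index $m/b$, so $(w_\alpha^b/\caT_0)$ has law $\mathrm{PD}(m/b)$. By dominated convergence,
\[
\lim_{\epsilon\downarrow0}\E\sum_\alpha w_\alpha^2\psi_\alpha^2=1-m/b .
\]
Since $1/2\le\caT_\epsilon\le\caT_0$, we also have, in $L^2$,
\[
-\frac1b\log\caT_\epsilon\to-\frac1b\log\caT_0=\log S_m-\frac1b\log\sum_\alpha u_\alpha^b .
\]
The sum $\sum u_\alpha^b$ is a multiple of an $(m/b)$-stable variable, so its logarithm has variance $\frac{\pi^2}6(b^2/m^2-1)$. This variance and $1-m/b$ both vanish as $b\downarrow m$, which proves the theorem.\qed

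\section{Disorder chaos and proof of Proposition \ref{prop:main}}\label{sec:chaos}

In this section $\beta<1$ and $N$ is large. Constants $c,C$ depend only on $\beta$, $K$ and the constants in Definition \ref{def:disorder}.

Let $\bh=(h_e)$, and obtain $\bh^t$ by resampling each $h_e$ independently with probability $1-e^{-t}$. Let $\la\cdot\ra_t$ be the average over $(\sigma,\tau)$, drawn independently from the Gibbs measures of $\bh$ and $\bh^t$, and write $R=R(\sigma,\tau)$. In $\la\cdot\ra_t^G$ the two arrays are instead jointly Gaussian with correlation $e^{-t}$. The goal is the following estimate.

\begin{prop}\label{prop:chaos}
For all $t\ge0$, we have $N\,\E\la R^2\ra_t\le C(1+Ne^{-cNt})$.
\end{prop}

We use the following standard comparison, proved in Section \ref{sec:tech}.

\begin{lem}\label{lem:lindeberg}
Let $\phi\ge0$ be a bounded function of $(\sigma,\tau)$ that is not $\nu^{\otimes2}$-a.e.\ zero, and let $W=\log\la\phi\ra_t$. Uniformly in $\phi$ and $t$,
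\[
\big|\E W-\E\log\la\phi\ra^G_t\big|\le C,\qquad\Var W\le CN,\qquad\p(|W-\E W|\ge\epsilon N)\le2e^{-c_\epsilon N}.
\]
Also, $\E\log Z=\E\log Z^G+N\E B_e/2+O(1)$, and $\log Z$ satisfies the same two concentration bounds. The lemma holds for every $\beta>0$.
\end{lem}

\subsection{The overlap gap}

\begin{lem}\label{lem:gap}
There are $u_0\in(0,1)$ and $c_0,t_0>0$ such that, with $\caS=\{|R|\le u_0\}$,
\begin{align}
\E\log\la e^{c_0NR^2}\one_\caS\ra_t&\le C&&\text{for }t\ge0,\label{eq:g1}\\
\E\la\one(u_0^2/2\le|R|\le u_0)\ra_t&\le e^{-cN}&&\text{for }t\ge0,\label{eq:g2}\\
\E\la\one(|R|>u_0)\ra_t&\le e^{-cN}&&\text{for }t\ge t_0.\label{eq:g3}
\end{align}
\end{lem}

\begin{proof}
Fix $\sigma,\tau$ in the support of $\nu$, and let $O$ be a uniform signed permutation with underlying permutation $\varpi$. Given $\varpi$, the variable $\sqrt NR(O\sigma,\tau)$ is sub-Gaussian with variance proxy $v=N^{-1}\sum_i\sigma_{\varpi(i)}^2\tau_i^2\le K^2$. In particular,
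\begin{equation}\label{eq:subg}
\p_O(|R(O\sigma,\tau)|\ge u)\le2e^{-Nu^2/(2K^2)} .
\end{equation}
We have $\E v=1$, and a transposition changes $v$ by at most $K^4/N$. By Azuma's inequality for permutations, $\p(v\ge1+\epsilon)\le e^{-c_\epsilon N}$. Choose $\theta\in(\beta^2,1)$, then $\epsilon$ with $\theta(1+\epsilon)<1$, and then $u_0<1$ with $u_0^2\le c_\epsilon$. With $R=R(O\sigma,\tau)$, we get
\begin{equation}\label{eq:indep}
\E_O\big[e^{\theta NR^2/2}\one(|R|\le u_0)\big]\le(1-\theta(1+\epsilon))^{-1/2}+1 .
\end{equation}

Let $H,H'$ be Gaussian Hamiltonians whose couplings have correlation $\rho\in[0,1]$. Then $\E H(\sigma)H'(\tau)=\rho\,\mathcal C(\sigma,\tau)$, where
\[
\mathcal C(\sigma,\tau)=\frac{\beta^2}N\sum_e\sigma_e\tau_e=\frac{\beta^2}2NR(\sigma,\tau)^2+O(1).
\]
For a set $\mathcal A$ of pairs of positive measure and $a\in\R$, define
\[
\ell(\rho)=\E\log\iint_{\mathcal A}\exp\Big(H(\sigma)+H'(\tau)+\frac{a-\rho\beta^2}2NR^2\Big)\dd\nu^{\otimes2}-2\E\log Z^G .
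\]
Let $(\sigma^1,\tau^1)$ and $(\sigma^2,\tau^2)$ be independent samples from the associated Gibbs measure on $\mathcal A$. Gaussian integration by parts gives
\[
\ell'(\rho)=\E\Big\la\mathcal C(\sigma^1,\tau^1)-\mathcal C(\sigma^1,\tau^2)-\frac{\beta^2}2NR(\sigma^1,\tau^1)^2\Big\ra\le C .
\]
At $\rho=0$ the Hamiltonians are independent, and the law of the Gibbs measure of $H$ is invariant under $O$. Jensen's inequality therefore gives
\[
\ell(0)\le\log\sup_{\sigma,\tau}\E_O\big[e^{aNR(O\sigma,\tau)^2/2}\one_{\mathcal A}(O\sigma,\tau)\big].
\]

Take $\mathcal A=\caS$ and $a=\theta$. Then \eqref{eq:indep} gives \eqref{eq:g1} in the Gaussian model, with $c_0=(\theta-\beta^2)/2$. Next take $\mathcal A=\caS^c$ and $a=0$. Then \eqref{eq:subg} gives
\[
\E\log\la\one_{\caS^c}\ra^G_t\le C-Nu_0^2/(2K^2)+e^{-t}\beta^2N/2,
\]
which is at most $-cN$ for $t\ge t_0$ if $t_0$ is large. Lemma \ref{lem:lindeberg} transfers both bounds to the general disorder.

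Finally, \eqref{eq:g1} implies $\E\log\la\one(u_0^2/2\le|R|\le u_0)\ra_t\le C-c_0Nu_0^4/4$. The tail bound in Lemma \ref{lem:lindeberg} now yields \eqref{eq:g2} and \eqref{eq:g3}. Both are trivial if the event in question has measure zero.
\end{proof}

\subsection{Proof of Proposition \ref{prop:chaos}}

\emph{Large overlaps.} Let $P(t)=\E\la\one_{\caS^c}\ra_t$. Condition on $\bh$ and on a sample $\sigma$ from its Gibbs measure. Let $\mathfrak m$ be the conditional law of $\tau$, restricted to $\{|R(\sigma,\tau)|>u_0\}$. Its total mass $|\mathfrak m|$ has expectation $P(t)$.

The matrix $\sigma\sigma^T/N$ has Hilbert--Schmidt norm one. Applying Cauchy--Schwarz to it and to $\int\tau\tau^T\dd\mathfrak m/N$, we get
\begin{align*}
u_0^4|\mathfrak m|^2&\le\Big(\int R(\sigma,\tau)^2\dd\mathfrak m\Big)^2\le\iint R(\tau,\tau')^2\dd\mathfrak m^{\otimes2}\\
&\le\frac{u_0^4}4|\mathfrak m|^2+\mathfrak m^{\otimes2}\big(|R(\tau,\tau')|\ge u_0^2/2\big).
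\end{align*}
Two copies of $\bh^t$ that are conditionally independent given $\bh$ have the joint law of $(\bh,\bh^{2t})$. Hence the expectation of the last term is at most $\E\la\one(|R|\ge u_0^2/2)\ra_{2t}$. With $\kappa=3u_0^4/4$, Jensen's inequality and \eqref{eq:g2} give
\[
\kappa P(t)^2\le P(2t)+e^{-cN}.
\]
Thus $\tilde P=\frac\kappa2\max(P,e^{-cN})$ satisfies $\tilde P(t)^2\le\tilde P(2t)$. For $0<t<t_0$, choose $j$ with $2^jt\in[t_0,2t_0)$. By \eqref{eq:g3},
\[
\tilde P(t)\le\tilde P(2^jt)^{2^{-j}}\le e^{-cNt/(2t_0)}.
\]
After changing $c$, we conclude that
\begin{equation}\label{eq:P}
P(t)\le Ce^{-cN\min(t,1)}\qquad\text{for all }t\ge0 .
\end{equation}

\emph{Small overlaps.} Let $W=-\log\la\one_\caS\ra_t\ge0$. Jensen's inequality under the Gibbs measure conditioned on $\caS$ gives
\[
c_0N\la R^2\one_\caS\ra_t\le\log\la e^{c_0NR^2}\one_\caS\ra_t+W .
\]
We have $\E W\le CN$. Indeed, $\E\log Z\le CN$, and $\nu^{\otimes2}(\caS)\ge1/2$ by \eqref{eq:subg}. Jensen's inequality under $\nu^{\otimes2}(\cdot\mid\caS)$ then bounds the expected logarithm of the restricted partition function from below by $-CN$.

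If $\la\one_{\caS^c}\ra_t\le1/2$, then $W\le2\la\one_{\caS^c}\ra_t$. The complementary event has probability at most $2P(t)$, and on it we use
\[
W\le(C+1)N+(W-\E W-N)_+ .
\]
The last term has expectation at most $\Var W/N\le C$. Therefore $\E W\le C+CNP(t)$. By \eqref{eq:g1},
\[
N\E\la R^2\ra_t\le C+CNP(t),
\]
and \eqref{eq:P} completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:main}}

Write $a_k=a_k(Y)$ and $\caD(t)=\sum_{k\ge1}ka_ke^{-(k-1)t}$. The Hoeffding decomposition gives
\[
\caD(t)=\sum_e\E\big[(1-\E_e)Y(\bh)\cdot(1-\E_e)Y(\bh^{t,e})\big],
\]
where $\bh^{t,e}$ is $\bh^t$ with $h_e$ not resampled.

Let $\partial_e$ be the derivative in the direction $\sigma_e$, so that $\partial_eY=\la\psi\sigma_e\ra$. Split $(1-\E_e)Y$ into its odd and even parts under the reflection of $h_e$. The cross terms have mean zero. By Taylor's theorem, the odd part is
\[
N^{-1/2}A_e\,\partial_eY|_{h_e=0}+O(M_e^3N^{-3/2}),
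\]
and the even part has $L^2$ norm $O(N^{-1})$. Hence the summand for $e$ equals
\[
\frac{\beta^2}N\E\big[\partial_eY(\bh)\,\partial_eY(\bh^t)\big|_{h_e=h_e^t=0}\big]+O(N^{-2}).
\]
Restoring $h_e$ and $h_e^t$ changes the last expectation by $O(N^{-1})$, since $\|\E h_e\|_\infty$ and $\E\|h_e\|_\infty^2$ are both $O(N^{-1})$. Let $\psi^t$ be the function $\psi$ for the disorder $\bh^t$. Summing over $e$ and using Proposition \ref{prop:chaos}, we obtain
\begin{equation}\label{eq:D}
\caD(t)=\frac{\beta^2N}2\E\la\psi(\sigma)\psi^t(\tau)R^2\ra_t+O_Y(1)\le C_Y(1+Ne^{-cNt}).
\end{equation}

Since $\Var Y=\int_0^\infty e^{-t}\caD(t)\dd t$, this gives \eqref{eq:m1}. Put $\eta=c/2$. Then \eqref{eq:m3} follows from $\sum ka_k=\caD(0)$ and the equality in \eqref{eq:D}.

For \eqref{eq:m2}, let $s=c^{-1}\log L$ and $I=[s/N,\,s/N+1/L]$. If $L<k\le\eta N$, then
\[
\int_Ike^{-(k-1)t}\dd t\ge e^{-ks/N}(1-e^{-k/L})\ge\tfrac12L^{-1/2}.
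\]
On the other hand, $\int_I\caD(t)\dd t\le C_Y(L^{-1}+e^{-cs}/c)\le C_Y'/L$. Comparing the two bounds proves \eqref{eq:m2}.\qed

\section{Multigraph expansion at low temperature}\label{sec:graphs}

We prove Proposition \ref{prop:small}. Since $\Pi_L$ is a contraction on $L^2$, it suffices to treat $Y=\log Z$ and $Y=\la\phi\ra$ with $\phi$ a polynomial in the $R_{ll'}^2$. Both are regular and invariant under signed permutations.

\subsection{Reduction to 2-regular multigraphs}

Fix $\gamma$ with $1\le|\gamma|\le L$, and let $\Psi(h_e,e\in\gamma)=\E[Y\mid h_e,e\in\gamma]$. According to parity under the reflections of the $h_e$, the term $Y_\gamma$ splits orthogonally as $\sum_{\gamma_1\subset\gamma}Y_{\gamma,\gamma_1}$. Here $Y_{\gamma,\gamma_1}$ is odd in the edges of $\gamma_1$ and even in those of $\gamma_2=\gamma\setminus\gamma_1$.

Reflecting all edges at one vertex amounts to flipping one spin. This leaves $Y$ unchanged and preserves the law of the edges outside $\gamma$. Hence $Y_{\gamma,\gamma_1}=0$ unless all degrees of $\gamma_1$ are even.

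Let $\partial_e'$ be the derivative in the direction $\sigma_e^2$. Apply Taylor's theorem to one edge at a time. Since all mixed derivatives of $\Psi$ are bounded,
\begin{equation}\label{eq:taylor}
Y_{\gamma,\gamma_1}=N^{-|\gamma_1|/2-|\gamma_2|}\Big[\prod_{e\in\gamma_1}A_e\partial_e\prod_{e\in\gamma_2}\Big((B_e-\E B_e)\partial_e'+\frac{A_e^2-\E A_e^2}2\partial_e^2\Big)\Psi(0)+O_{L^2}(N^{-1/2})\Big].
\end{equation}

Let $\hat\gamma$ be the multigraph with single edges $\gamma_1$ and double edges $\gamma_2$. If it has $v$ vertices, then its isomorphic copies contribute $O(N^{v-|\gamma_1|-2|\gamma_2|})$ in total to $\|\Pi_LY\|_2^2$. All degrees of $\hat\gamma$ are at least $2$, so the exponent is negative unless every degree equals $2$.

Thus only vertex-disjoint unions of cycles and double edges matter. For these it suffices to find the limits of the derivatives of $\Psi$ in \eqref{eq:taylor}. We may evaluate those derivatives in the full system, at a cost $o(1)$.

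\subsection{The coefficients}

Each derivative is a fixed linear combination of terms $\E\la\phi\prod_v\sigma_v^{l_v}\sigma_v^{l_v'}\ra$. The product runs over the vertices of $\hat\gamma$, the indices $l_v,l_v'$ label replicas, and $\phi=1$ when $Y=\log Z$. By exchangeability of the coordinates, such a term equals $\E\la\phi\prod_vR_{l_vl_v'}\ra+O(N^{-1})$. Every replica occurs an even number of times, because it enters through factors $\sigma_e^l$. The signs in Lemma \ref{lem:overlap} therefore cancel, and the term converges to $\E[\phi(Q)\prod_vQ_{l_vl_v'}]$.

The same expressions arise in the following model. A replica picks a label $\alpha$ with probability $w_\alpha$. It then sets
\[
\sigma_v=\sqrt q\,z_{v,\alpha}+\sqrt{1-q}\,z_v',
\]
where all $z,z'$ are independent uniform signs. The $z_{v,\alpha}$ are shared by all replicas, and the $z_v'$ are drawn anew for each replica. Tilt this model by $\exp\sum_{e\in\gamma}(x_e\sigma_e+y_e\sigma_e^2)$, and evaluate $\phi$ at $Q$. The limits we seek are then the corresponding derivatives in $(x,y)$ at $0$.

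The tilt multiplies $w_\alpha$ by the i.i.d.\ factors
\[
E_\alpha=\E_{z'}\exp\sum_e(x_e\sigma_e+y_e\sigma_e^2).
\]
The process $(u_\alpha E_\alpha)$ has the law of $((\E E_1^m)^{1/m}u_\alpha)$; see \cite[Chapter 2]{Pan}. This has two consequences.

First, the normalized tilted weights still have law $\mathrm{PD}(m)$. So $\E\la\phi\ra$ does not depend on $(x,y)$, and all coefficients vanish in the limit when $Y=\la\phi\ra$.

Second, $\E\log\sum w_\alpha E_\alpha=m^{-1}\log\E E_1^m$. This is additive over the connected components of $\hat\gamma$. So for $Y=\log Z$ only connected $\hat\gamma$ survive, and there are two kinds.

For a double edge, the limit of $\partial_e'\Psi$ is $1$. The limit of $\partial_e^2\Psi$ is $1-\E Q_{12}^2=\mu_2$.

For a $k$-cycle, we need the coefficient of $\prod_ex_e$ in $m^{-1}\log\E E_1^m$ at $y=0$. Each vertex has degree two, so this coefficient depends only on the first two moments of $z$ and $z'$. We may therefore take them to be standard Gaussian. Let $\mathsf x$ be the symmetric matrix with entries $x_e$, assumed small. Two Gaussian integrations give
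\[
\E E_1^m=\det(1-\chi_0\mathsf x)^{(1-m)/2}\det(1-\chi_1\mathsf x)^{-1/2}.
\]
Hence
\[
\frac1m\log\E E_1^m=\sum_{j\ge1}\frac{\mu_j}{2j}\operatorname{Tr}\mathsf x^j ,
\]
and the coefficient of $\prod_ex_e$ is $\mu_k$. Inserting these values in \eqref{eq:taylor} gives $\|\Pi_L\log Z-C_L\|_2\to0$.\qed

\section{One-step replica symmetry breaking for sparse priors}\label{sec:sparse}

We prove Proposition \ref{prop:sparse}. The disorder is Gaussian. We write $s=\beta^2/\delta$ and $d=\log(1/\delta)$, and $o(1)$ refers to $\delta\to0$.

\subsection{The Parisi functional}

For a step function $\zeta\ge0$ on $[0,1]$ and $\lambda\in\R$, let $\Phi$ solve
\[
\partial_u\Phi=-\frac s2\big(\Phi_{yy}+\zeta(u)\Phi_y^2\big),\qquad\Phi(1,y)=\log\big(1-\delta+\delta e^\lambda\cosh y\big).
\]
Define
\[
\caP(\zeta,\lambda)=\Phi(0,0)-\lambda\delta-\frac{\beta^2}2\int_0^1u\zeta(u)\dd u .
\]
We use the following known facts.
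\begin{itemize}
\item[(P1)] (Parisi formula.) The limit $f(\beta)$ exists. It equals the infimum of $\caP(\zeta,\lambda)$ over $\lambda\in\R$ and nondecreasing step functions $\zeta$ with values in $[0,1]$.
\item[(P2)] (Guerra--Talagrand bound.) Let $u\in(0,1]$. Suppose that the function equal to $\zeta/2$ on $[0,u)$ and to $\zeta$ on $[u,1]$ is nondecreasing with values in $[0,1]$. Then
\[
\lim_{\epsilon\downarrow0}\limsup_N\frac1N\E\log\iint_{|R(\sigma,\tau)-u|\le\epsilon}e^{H(\sigma)+H(\tau)}\dd\nu^{\otimes2}\le2\caP(\zeta,\lambda).
\]
\item[(P3)] The functional $\caP$ is jointly convex in $(\zeta,\lambda)$.
\end{itemize}

Statements (P1) and (P2) are the cases of dimension one and two of the Parisi formula with constrained self-overlap \cite{PanV}; the bound (P2) goes back to \cite{Tal}. For (P2) one uses the path of $2\times2$ matrices with diagonal entries $v$ and off-diagonal entries $\min(v,u)$, for $v\in[0,1]$, with multiplier $\lambda$ for each copy.

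In \cite{PanV} the self-overlap, which here is the sparsity, is constrained to an $\epsilon$-window. Fixing it exactly gives the same limit. Indeed, changing $\epsilon N$ spins costs $O(\sqrt\epsilon N)$ in energy and $O(\epsilon\log(1/\epsilon)N)$ in entropy. Omitting the diagonal couplings does not affect the limit either.

Statement (P3) follows from the Auffinger--Chen representation \cite{AC}
\[
\Phi(0,0)=\sup_{a}\E\Big[\Phi\Big(1,s\int_0^1\zeta a\,\dd u+\sqrt s\,\mathsf B_1\Big)-\frac s2\int_0^1\zeta a^2\dd u\Big].
\]
Here $\mathsf B$ is a Brownian motion and $a$ ranges over adapted processes with $|a|\le1$. Convexity follows because $\Phi(1,\cdot)$ is jointly convex in $(y,\lambda)$.

Let $\dd\mathsf Y_u=s\zeta(u)\Phi_y(u,\mathsf Y_u)\dd u+\sqrt s\,\dd\mathsf B_u$ with $\mathsf Y_0=0$. Given $\mathsf Y$, draw $x\in\{0,\pm1\}$ with weights proportional to $1-\delta$ and $\frac\delta2e^{\lambda\pm\mathsf Y_1}$. Then $\Phi_y(u,\mathsf Y_u)=\E[x\mid\mathsf Y_u]$. Put
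\[
\Gamma(u)=\delta^{-1}\E\,\Phi_y(u,\mathsf Y_u)^2,\qquad G(u)=\int_0^u(\Gamma(v)-v)\dd v .
\]
The usual first variation formulas \cite{AC2} are as follows. We have $\partial_\lambda\caP=\p(x\ne0)-\delta$, and the derivative of $\caP$ in a direction $\dot\zeta$ is $\frac{\beta^2}2\int\dot\zeta\,G'$. By It\^o's formula, $\Gamma'(u)=s\delta^{-1}\E\Phi_{yy}(u,\mathsf Y_u)^2$.

By (P3) and integration by parts, a nondecreasing $\zeta$ with $\zeta(1)=1$ attains the infimum in (P1) together with $\lambda$ if
\begin{equation}\label{eq:opt}
\p(x\ne0)=\delta,\qquad G\le0\text{ on }[0,1],\qquad G=0\text{ at the jumps of }\zeta .
\end{equation}

\subsection{Estimates for one-step functions}

Assume $3.5d<s\le\delta^{-1/25}$. Let $\zeta=m\one_{[0,q)}+\one_{[q,1]}$, with $(m,q)$ in the box
\begin{equation}\label{eq:box}
0<m\le1,\qquad\theta:=m^2s/d\in[3.5,4.5],\qquad q\in[0.9,1].
\end{equation}
The function $\lambda\mapsto\caP(\zeta,\lambda)$ is strictly convex and coercive. Let $\lambda$ be its minimizer, so that $\p(x\ne0)=\delta$.

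\begin{lem}\label{lem:step}
For small $\delta$, uniformly over these parameters:
\begin{itemize}
\item[(i)] $\Gamma'\le1/2$ on $[0,0.1]\cup[0.9,1]$, and $\Gamma(0.9)=1-o(1)$;
\item[(ii)] $G(u)=(u-2/\theta)_+-u^2/2+o(1)$, uniformly in $u\in[0,1]$.
\end{itemize}
\end{lem}

\begin{proof}
Define $\kappa$ by $e^{-\kappa}=\frac\delta{1-\delta}e^{\lambda+s(1-q)/2}$, and let $\mathsf z=e^{-\kappa}\cosh\mathsf Y_q$. Let $\mathbb W$ be the law of $\sqrt s\,\mathsf B$ on $[0,q]$, and let $\mathsf D=\mathbb W[(1+\mathsf z)^m]\ge1$. By the Cole--Hopf transformation,
\[
\p(x=0,\dd\mathsf Y)=\frac{(1+\mathsf z)^{m-1}}{\mathsf D}\mathbb W(\dd\mathsf Y),\qquad\p(x=\pm1,\dd\mathsf Y)=\frac{e^{-\kappa\pm\mathsf Y_q}(1+\mathsf z)^{m-1}}{2\mathsf D}\mathbb W(\dd\mathsf Y).
\]
In particular $1-\delta\le1/\mathsf D$, so $\mathsf D\le2$. The same transformation gives $0\le\Phi_{yy}(u,\mathsf Y_u)\le\Var(x\mid\mathsf Y_u)$, since $\zeta\le1$.

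Put $v_u=m^2su=\theta du$, so that $v_q\ge3.15d$. We first locate $\kappa$. We have $\delta\le\mathbb W[\mathsf z^m]\le2e^{-m\kappa+v_q/2}$. Hence $m(\kappa+1)\le d+v_q/2+2\le v_q$. On $\{\mathsf Y_q\ge\kappa+1\}$ we have $\mathsf z\ge1$, and therefore $\mathsf z(1+\mathsf z)^{m-1}\ge e^{m(\mathsf Y_q-\kappa)}/2$. Under the tilt of $\mathbb W$ by $e^{m\mathsf Y_q}$, the variable $m\mathsf Y_q$ has mean $v_q$, so this event has probability at least $1/2$. It follows that
\[
e^{-m\kappa+v_q/2}\le8\delta .
\]
Since $(1+\mathsf z)^{m-1}\le2e^{(m-1)(\pm\mathsf Y_q-\kappa)}$, we deduce that
\[
\p(x=\pm1,\dd\mathsf Y)\le8\delta e^{\pm m\mathsf Y_q-v_q/2}\,\mathbb W(\dd\mathsf Y).
\]
Fix $u\in(0,0.9]$ and let $\mathsf V=m\mathsf Y_u$. Then, as measures in $\mathsf V$,
\[
\p(x=\pm1,\cdot)\le8\delta\,\caN(\pm v_u,v_u),\qquad\p(x=0,\cdot)\le\caN(0,v_u),\qquad\p(\cdot)\ge\tfrac12\caN(0,v_u).
\]

\emph{Small $u$.} The posterior probability $\mathsf p=\p(x\ne0\mid\mathsf V)$ is at most $32\delta e^{|\mathsf V|-v_u/2}$. Thus, with $\mathsf V'\sim\caN(v_u,v_u)$,
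\[
\E\mathsf p^2=\E[\mathsf p;x\ne0]\le16\delta\,\E\min\big(1,32\delta e^{|\mathsf V'|-v_u/2}\big).
\]
Both $|\Phi_y|$ and $\Phi_{yy}$ are at most $\mathsf p$. For $u\le0.1$, the display gives $\E\mathsf p^2\le C\delta^2e^{v_u}$, and so $\Gamma'(u)\le Cs\delta^{0.55}\le1/2$. For $\theta u\le2-\epsilon$ with $\epsilon>0$ fixed, it gives $\Gamma(u)=o(1)$.

\emph{Large $u$.} Suppose $v_u\ge2d$. Estimate $x$ by $\operatorname{sgn}(\mathsf V)\one(|\mathsf V|\ge d+v_u/2)$. Gaussian tail bounds show that the error probability is at most $C\delta\exp(-(v_u/2-d)^2/(2v_u))$. Since $\delta(1-\Gamma(u))=\E\Var(x\mid\mathsf Y_u)$, we obtain
\[
0\le1-\Gamma(u)\le C\exp\big(-(v_u/2-d)^2/(2v_u)\big).
\]
This is $o(1)$ when $\theta u\ge2+\epsilon$, and it is at most $C\delta^{1/20}$ at $u=0.9$. The function $\Gamma$ is nondecreasing, so for $u\ge0.9$,
\[
\Gamma'(u)\le s(1-\Gamma(u))\le C\delta^{1/20-1/25}\le1/2 .
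\]
This proves (i). We have also shown that $0\le\Gamma\le1$, and that $\Gamma$ approaches $\one(u>2/\theta)$ away from $u=2/\theta$. This proves (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:sparse}}

Choose $(m,q)$ in the box \eqref{eq:box} to minimize $\min_\lambda\caP$. The partial derivatives of this function are
\[
\partial_m=\frac{\beta^2}2G(q),\qquad\partial_q=-\frac{\beta^2}2(1-m)(\Gamma(q)-q).
\]

\emph{Case $m=1$.} The value is $\beta^2/4$ for every $q$, so minimality gives $G\le0$ on $[0.9,1]$. By Lemma \ref{lem:step}(ii), $s/d\le4+o(1)$, and then $G<0$ on $[0.1,0.9]$. Also $\Gamma(u)\le u/2$ on $[0,0.1]$. Thus \eqref{eq:opt} holds, and $f(\beta)=\beta^2/4$.

\emph{Case $m<1$.} We have $\Gamma(0.9)>0.9$ and $\Gamma(1)<1$, so $q$ is an interior point. Hence $\Gamma(q)=q$ and $q=1-o(1)$. Then $G(q)=1/2-2/\theta+o(1)$, which excludes $\theta=3.5$ and $\theta=4.5$. Therefore $G(q)=0$ and $\theta=4+o(1)$.

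As in the first case, $G<0$ on $(0,0.9]$. On $[0.9,1]$, the function $G$ is strictly concave by Lemma \ref{lem:step}(i), and $G(q)=G'(q)=0$. So
\begin{equation}\label{eq:strict}
G(u)<0\qquad\text{for all }u\in(0,1]\setminus\{q\}.
\end{equation}
By \eqref{eq:opt}, $f(\beta)=\caP(\zeta,\lambda)$.

We now verify Assumption \ref{ass:1rsb} in this case. Fix $u\in(0,1]\setminus\{q\}$. For $0<\epsilon'\le m$, the function $\zeta+\epsilon'\one_{[0,u)}$ is admissible in (P2). By \eqref{eq:strict} and the first variation formula, $\caP(\zeta+\epsilon'\one_{[0,u)},\lambda)<f(\beta)$ for small $\epsilon'$. So a neighborhood of $u$ has exponentially small Gibbs mass. The same holds for $-u$ by symmetry. Compactness and Gaussian concentration give part (a).

For part (b), write $\lambda'=\lambda+s(1-q)/2$, and let $g$ be a standard Gaussian variable. Then
\[
\caP(\zeta,\lambda)=\frac1m\log\E\Big(1-\delta+\delta e^{\lambda'}\cosh\big(\sqrt{\beta^2q/\delta}\,g\big)\Big)^m-\lambda'\delta-\frac{\beta^2q}2+\frac{\beta^2}4\big(1+(1-m)q^2\big).
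\]
Vary $\beta$ while keeping $m$, $\lambda'$ and $\beta^2q$ fixed. This gives a smooth upper bound for the convex function $f$, which touches it at $\beta$. Hence $f$ is differentiable at $\beta$, and $f'(\beta)=\frac\beta2(1-(1-m)q^2)$. In particular $f(\beta)<\beta^2/4$, since otherwise the upper bound $\beta^2/4$ would be tangent to $f$ as well.

By \eqref{eq:annealed}, $f(\beta)-\beta^2/4$ is nonincreasing. The first case forces $s\le(4+o(1))d$, and the second forces $s\ge m^2s=(4+o(1))d$. Hence $\beta_c^2=(4+o(1))\delta d$, and the second case occurs for all $\beta\in(\beta_c,\delta^{12/25}]$. Finally, $\theta=4+o(1)$ means that $m=(1+o(1))\beta_c/\beta$.\qed

\section{Technical details}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:lindeberg}]
This is Lindeberg's argument; see \cite{CH} for the SK model. Subtract $N^{-1}\E B_e\,x^2$ from each $h_e$. Since $\sum_e\sigma_e^2=N^2/2+O(N)$, this changes $H$ by $N\E B_e/2+O(1)$, uniformly in $\sigma$. So we may assume $\E B_e=0$.

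By reflection symmetry, all terms of order $N^{-1/2}$ and $N^{-3/2}$ in the joint moments of $h_e$ and $h_e^t$ vanish. Thus the joint moments of orders one, two and three of the values of $(h_e,h_e^t)$ agree with their Gaussian counterparts up to $O(N^{-2})$, uniformly in the arguments. Moreover, $\E\|h_e\|_\infty^4=O(N^{-2})$.

The derivatives of $\log\iint\phi\,e^{H+H^t}\dd\nu^{\otimes2}$ are Gibbs cumulants, and so they are bounded uniformly in $\phi$. Replace the pairs $(h_e,h_e^t)$ by Gaussian pairs one at a time, using a Taylor expansion with fourth order remainder. Each step costs $O(N^{-2})$, and there are fewer than $N^2$ steps. The same argument applies to $\log Z$. This proves the comparisons.

For concentration, reveal the pairs $(h_e,h_e^t)$ one at a time. Changing a pair changes $W$ by at most a constant times the sup norms involved. The martingale increments are therefore $O(N^{-2/5})$, and their conditional variances sum to at most $CN$. The variance bound follows, and the tail bound follows from Bernstein's inequality for martingales.
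\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ibp}]
Let $\Psi=g(X_N)\la\sigma_e^1\phi\ra$. Its first two derivatives in $h_e$ are bounded. Expanding at $h_e=0$ and then restoring $h_e$ gives
\[
\E[A_e\Psi]=\beta^2N^{-1/2}\E\,\partial_e\Psi+O(N^{-1}).
\]
Here
\[
\partial_e\Psi=g(X_N)\Big\la\sigma_e^1\phi\Big(\sum_{l\le n}\sigma_e^l-n\sigma_e^{n+1}\Big)\Big\ra+g'(X_N)\la\sigma_e^1\sigma_e^{n+1}\phi\ra .
\]
Multiply by $N^{-3/2}$, sum over $e$, and use $\sum_e\sigma_e^1\sigma_e^l=N^2R_{1l}^2/2+O(N)$. This proves the first claim.

The Hamiltonian $H+sNU$ satisfies Definition \ref{def:disorder} with $(1+s)\beta$ in place of $\beta$ and the same $B_e$. So \eqref{eq:tilt} follows from Lemma \ref{lem:lindeberg}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
By Assumption \ref{ass:1rsb}(a) and Lemma \ref{lem:lindeberg} with $t=0$, the off-diagonal entries of any limiting array lie in $\{0,\pm q\}$.

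By the Dovbysh--Sudakov theorem \cite[Chapter 1]{Pan}, we can write $R_{ll'}=\mathsf v_l\cdot\mathsf v_{l'}$ for $l\ne l'$. Here the $\mathsf v_l$ are i.i.d.\ from a random measure on a Hilbert space. By continuity, the inner product of any two points of its support, equal or not, lies in $\{0,\pm q\}$. So every nonzero point has squared norm $q$, and two such points are either orthogonal or equal up to sign. It follows that $R_{ll'}=\epsilon_l\epsilon_{l'}q\one(l\sim l')$ for $l\ne l'$, with some signs $\epsilon_l$ and an exchangeable equivalence relation $\sim$.

By \eqref{eq:tilt}, Assumption \ref{ass:1rsb}(b) and Chernoff's bound, $U(\sigma^1)\to\beta f'(\beta)$ in probability under $\E\la\cdot\ra$. The convergence also holds in $L^1$, since $U$ is bounded in $L^2$. Lemma \ref{lem:ibp} with $g=1$ then gives the Ghirlanda--Guerra identity \cite{GG} in the limit: for $\phi$ a function of the partition of $\{1,\dots,n\}$,
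\[
n\,\E[\phi\,\one(1\sim n+1)]=\E\Big[\phi\Big(1-m+\sum_{l=2}^n\one(1\sim l)\Big)\Big].
\]
Thus, given the partition of $\{1,\dots,n\}$, the index $n+1$ joins a given block of size $j$ with probability $(j-m)/n$. This is the Chinese restaurant process with parameters $(m,0)$, which is the partition obtained by sampling from $\mathrm{PD}(m)$; see \cite[Chapter 3]{Pit}.
\end{proof}

\end{document}
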